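# Friction against resonance: bounded energy for the forced wave equation with supercritical damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every solution of $u_{tt}-\Delta u+|u_t|^{p-1}u_t=f$ in a bounded domain has bounded energy whenever $f$ is bounded in $L^2$, for every $p>1$ and in every dimension $N$. The supercritical range $(N-2)p>N+2$ is an open problem of Haraux with origins in the work of Prodi and Prouse. Periodic forcing then produces a globally attracting periodic state; for a free body this is a unique limit gait. We also show that strong monotonicity of the friction is not enough: for $g(\sigma)=\sigma+\sigma_+^p$, periodic forcing can make every solution unbounded exactly when $p$ is supercritical. For finite chains of masses strong monotonicity is enough, which answers a question of Gidoni and Margheri.

## 1. Introduction

Gidoni and Margheri [GM] study a crawler made of finitely many masses joined by periodically actuated elastic links. They prove that if one motion is bounded in shape and velocity, then all motions converge to the same gait. They establish boundedness for viscous friction, and for identical blocks with Lipschitz friction and sufficiently stiff links. They leave open "whether or not general strongly monotone friction forces overcome internal resonances, thus leading to a global limit cycle".

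For finite chains a short argument gives a positive answer (Section 7). For a continuous body, the question is the classical resonance problem for

$$u_{tt}-\Delta u+g(u_t)=f(t,x),\qquad x\in\Omega\subset\mathbb R^N. \tag{1.1}$$

### Previous results

Consider Dirichlet conditions, $g(\sigma)=c|\sigma|^{p-1}\sigma$, and $f$ bounded with values in $L^2(\Omega)$. Work of Prodi [Pd], Prouse [Pr], Biroli and Haraux [Bi, BH, H2] led to the boundedness of the energy under the restriction

$$(N-2)p\le N+2. \tag{1.2}$$

In this range Haraux [H5] proved an ultimate energy bound that is quadratic in $f$. Beyond (1.2), boundedness was known under additional hypotheses, such as bounds on $f$ in stronger norms or anti-periodicity; see [H1, H3] and the survey [H4, §5]. Haraux and Tebou [HT] obtained supercritical decay rates for $f=0$.

Problem 5.1 in Haraux's list [H4] asks whether the energy remains bounded, for every such $f$, when (1.2) fails. He traces the problem back to 1956. I have found no solution in the literature.

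### New results

We treat two boundary conditions.

* **(D)** $\Omega$ is any nonempty bounded open set and $V=H_0^1(\Omega)$.
* **(N)** $\Omega$ is a bounded connected $C^1$ domain and $V=H^1(\Omega)$.

The *state* of $u$ is $U(t)=(\nabla u(t),u_t(t))$. We write $\|U(t)\|$ for its $L^2$ norm, so the energy is $\frac12\|U(t)\|^2$. Forces are measured in the Stepanov norm
$$\|f\|_{\rm St}^2=\sup_t\int_t^{t+1}\|f(\tau)\|_2^2\,d\tau .$$
We assume that $g$ is continuous, that $g(0)=0$, and that for some $p>1$ and $c_0,C_0>0$,

$$(g(\sigma)-g(\sigma'))(\sigma-\sigma')\ge c_0|\sigma-\sigma'|^{p+1},\qquad |g(\sigma)|\le C_0(1+|\sigma|^p). \tag{G1}$$

For convergence we also assume

$$|g(\sigma)-g(\sigma')|\le C_0(1+|\sigma|+|\sigma'|)^{p-1}|\sigma-\sigma'|. \tag{G2}$$

Both conditions hold for $g(\sigma)=c\sigma+c_+\sigma_+^p-c_-\sigma_-^p$ with $c\ge0$ and $c_\pm>0$. This includes pure powers and direction-dependent friction.

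**Theorem 1 (no resonance).** *Let $N\ge1$ and $p>1$ be arbitrary. Assume (G1) and either (D) or (N). There is $C=C(\Omega,p,c_0,C_0)$ such that every finite-energy solution of (1.1) on $[0,\infty)$ satisfies*
$$\sup_{t\ge0}\|U(t)\|\le\|U(0)\|+C(1+\|f\|_{\rm St}),\qquad \limsup_{t\to\infty}\|U(t)\|\le C(1+\|f\|_{\rm St}).$$

This answers Haraux's problem affirmatively. Stationary solutions show that the order of growth in $\|f\|_{\rm St}$ is optimal.

**Theorem 2 (global limit cycle).** *Assume also (G2), and let $f$ be defined for $t\in\mathbb R$ with $\|f\|_{\rm St}<\infty$. There is a solution $u^*$ on $\mathbb R$ with bounded state such that every solution satisfies $\|U(t)-U^*(t)\|\to0$ as $t\to\infty$. If $f$ is $T$-periodic, so is $U^*$. If $f$ is almost periodic in $\|\cdot\|_{\rm St}$, then $U^*$ is almost periodic in the sense of Bohr.*

Case (N) includes a continuous crawler with scalar displacement. Take $f=-\operatorname{div}\ell$, where $\ell$ is a $T$-periodic active strain with zero normal component on $\partial\Omega$ and square-integrable divergence. Then $u^*(t+T)=u^*(t)+\Gamma$ for a constant $\Gamma$. Every motion converges to this gait in shape and velocity, and its barycentre has asymptotic mean speed $\Gamma/T$.

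**Theorem 3 (resonance despite strong monotonicity).** *Assume (D) with $\Omega$ smooth. Let $(N-2)p>N+2$ and $g(\sigma)=\sigma+\sigma_+^p$. There is a $1$-periodic $f\in C(\mathbb R;L^2(\Omega))$, with $\sup_t\|f(t)\|_2$ as small as we wish, for which every solution of (1.1) has unbounded energy.*

When (1.2) holds, all solutions for this $g$ are bounded by [H5, Theorem 3.1]. Thus the classical exponent is sharp for this one-sided law, although it is irrelevant for two-sided power laws.

**Theorem 4 (finite chains).** *Under hypotheses (A1)–(A5) of [GM] alone, the discrete crawler has a unique, globally asymptotically stable, relative-periodic behaviour.*

### Method

The classical proof multiplies (1.1) by $u$. To control $\int g(u_t)u$ it needs $H^1\subset L^{p+1}$, which is (1.2).

We replace the energy by a Morrey norm that does control $\|u\|_{p+1}$. When this norm is large, a rescaling makes inertia negligible. The velocity then formally solves the fast diffusion equation $\partial_tg(v)=\Delta v$, and a Liouville argument shows that the norm must decrease. A force in $L^2$ is too rough for this estimate, so we truncate it at a level that increases into the past.

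Blow-up combined with a Liouville theorem is a standard scheme in regularity theory. We also use ideas of Hedberg and Adams [He, Ad] on Riesz potentials, of Alt and Luckhaus [AL] on time differences, and of Herrero and Pierre [HP] on Kato's inequality and weighted $L^1$ estimates. The construction for Theorem 3 is inspired by the absorption of focusing waves studied by Joly, Métivier and Rauch [JMR].

## 2. Preliminaries

In Sections 2–5 we assume (G1). Set
$$q=\frac{p+1}p,\qquad \nu=2-q,\qquad a=\frac2{p-1},\qquad m=2+2a,\qquad s=N+2 .$$
Then
$$ap=a+2,\qquad a(p+1)=m,\qquad \frac12+\frac1{p+1}+\frac1m=1,$$
and (1.2) is equivalent to $m\ge N$.

Let $d=\operatorname{diam}\Omega$ and $e_u=\frac12(u_t^2+|\nabla u|^2)$. Let $\langle u\rangle$ be $0$ in case (D) and the spatial mean of $u$ in case (N).

### Solutions

We use the standard well-posedness theory [LS, St, Br, H2]. For data in $V\times L^2$ and $f\in L^2_{\rm loc}(L^2)$, there is a unique solution
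$$u\in C(V)\cap C^1(L^2),\qquad u_t\in L^{p+1}_{\rm loc}(L^{p+1}).$$
It satisfies
$$\iint\big(-u_t\psi_t+\nabla u\cdot\nabla\psi+g(u_t)\psi\big)=\iint f\psi$$
for every $\psi\in L^2(V)\cap L^{p+1}(L^{p+1})$ with $\psi_t\in L^2(L^2)$ and compact support in time.

Suppose that $y$ has this regularity and $y_{tt}-\Delta y=G\in L^q_{\rm loc}(L^q)$ in the same weak sense. For $\phi\in C^1(\mathbb R^{1+N})$,

$$\frac d{dt}\int_\Omega e_y\phi=\int_\Omega\big(e_y\phi_t-y_t\nabla y\cdot\nabla\phi+Gy_t\phi\big). \tag{2.1}$$

To see this, mollify in time, test with $\phi$ times the mollified velocity, and pass to the limit.

For solutions $u,\hat u$ with forces $f,\hat f$, identity (2.1) and (G1) give

$$\|U(t)-\hat U(t)\|\le\|U(t_0)-\hat U(t_0)\|+\int_{t_0}^t\|f-\hat f\|_2 \qquad (t\ge t_0), \tag{2.2}$$

$$\frac d{dt}\|U-\hat U\|^2+c_0\|u_t-\hat u_t\|_{p+1}^{p+1}\le C\|f-\hat f\|_q^q. \tag{2.3}$$

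### The Morrey norm

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Put $\phi_{x,r}=\eta((\cdot-x)/r)^m$ and
$$Y_{x,r}(t)=r^{m-N}\int_\Omega e_u(t)\,\phi_{x,r},\qquad M_u(t)^2=\sup_{x\in\mathbb R^N,\ 0<r\le d}Y_{x,r}(t).$$
Taking $r=d$ shows that $\|U(t)\|\le CM_u(t)$.

**Lemma 5.** *At each time, for $x\in\mathbb R^N$ and $0<r\le d$,*
$$\int_{\Omega\cap B_r(x)}|u-\langle u\rangle|^{p+1}\le CM_u^{p+1}r^{N-m}.$$

*Proof.* Normalise $M_u=1$. If $m\ge N$, the claim follows from the Sobolev–Poincaré inequality.

Let $m<N$ and $G=|\nabla u|1_\Omega$. For all balls of all radii, $\int_{B_\rho}G^2\le2\rho^{N-m}$, and hence $\int_{B_\rho}G\le C\rho^{N-1-a}$. Under either boundary condition we have the standard bound
$$|u-\langle u\rangle|\le C\,\mathcal IG,\qquad \mathcal IG(z)=\int|z-z'|^{1-N}G(z')\,dz'.$$
Summing over dyadic shells, the region $|z-z'|>\rho$ contributes at most $C\rho^{-a}$ to $\mathcal IG(z)$.

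Let $G_1=G1_{B_{2r}(x)}$, and let $G_1^*$ be its Hardy–Littlewood maximal function. On $B_r(x)$,
$$\mathcal I(G-G_1)\le Cr^{-a},\qquad \mathcal IG_1\le C(\rho\, G_1^*+\rho^{-a})\quad\text{for all }\rho>0.$$
Optimising in $\rho$ gives $(\mathcal IG_1)^{p+1}\le C(G_1^*)^2$. The $L^2$ maximal inequality and $a(p+1)=m$ finish the proof. ∎

**Lemma 6.** *If $f\in L^q_{\rm loc}(L^s)$ and $0<r\le d$, then*

$$Y_{x,r}'+\frac{c_0}2Z_{x,r}\le C\big(Y_{x,r}^{q/2}+\|f\|_s^q\big),\qquad Z_{x,r}:=r^{m-N}\int_\Omega|u_t|^{p+1}\phi_{x,r}. \tag{2.4}$$

*Proof.* Use (2.1) with $\phi=\phi_{x,r}$. We have $|\nabla\phi|\le Cr^{-1}\phi^{1/2+1/(p+1)}1_{B_{2r}(x)}$. Hölder's inequality gives
$$r^{m-N}\int|u_t||\nabla u||\nabla\phi|\le CZ^{\frac1{p+1}}Y^{\frac12},\qquad r^{m-N}\int|f||u_t|\phi\le CZ^{\frac1{p+1}}r^{a+2-N/s}\|f\|_s .$$
Since $a+2>N/s$, Young's inequality and (G1) yield (2.4). ∎

## 3. A large Morrey norm must decrease

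**Proposition 7.** *There is $L=L(\Omega,p,c_0,C_0)\ge1$ with the following property. Let $K\ge L$, and let $u$ solve (1.1) on $I=[t_0-LK^\nu,t_0]$. If*
$$\sup_IM_u\le K\qquad\text{and}\qquad\int_I\|f\|_s^q\,dt\le K^2/L,$$
*then $M_u(t_0)\le K/4$.*

*Proof.* Suppose that the statement fails for $L=n$, for every $n\in\mathbb N$. We obtain $K_n\ge n$ and solutions $u^n$, with forces $f^n$ and friction laws $g^n$, which satisfy the hypotheses with $t_0=0$. Moreover $Y_{x_n,r_n}(0)>K_n^2/16$ for some $x_n$ and $r_n$. If $m\ge N$ we may take $x_n\in\Omega$ and $r_n=d$, since this choice maximises $Y$.

After passing to a subsequence, one of the following holds.

* *Case I:* $\inf r_n>0$.
* *Case II:* $r_n\to0$ and $m<N$. In particular $N\ge3$.

We may also assume that $\operatorname{dist}(x_n,\partial\Omega)/r_n$ either tends to infinity or is bounded. In the first situation let $x_n'=x_n$. In the second let $x_n'$ be a point of $\partial\Omega$ nearest to $x_n$.

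**Step 0: rescaling.** Set
$$\Omega_n=\frac{\Omega-x_n'}{r_n},\qquad\lambda_n=K_n^{1/p}r_n^{-a}\to\infty,\qquad\varepsilon_n=r_nK_n^{-\nu}\to0,$$
and define
$$u_n(t,x)=\frac{r_n^a}{K_n}u^n(K_n^\nu t,x_n'+r_nx),\quad f_n(t,x)=\lambda_n^{-p}f^n(K_n^\nu t,x_n'+r_nx),\quad g_n(\sigma)=\lambda_n^{-p}g^n(\lambda_n\sigma).$$
With $v_n=\partial_tu_n$, the equation becomes

$$\varepsilon_n^2\partial_tv_n-\Delta u_n+g_n(v_n)=f_n\qquad\text{on }(-n,0)\times\Omega_n. \tag{3.1}$$

The function $g_n$ satisfies the first inequality in (G1), and $|g_n(\sigma)|\le C_0(\lambda_n^{-p}+|\sigma|^p)$. Also $\int_{-n}^0\|f_n\|_s^q\le C/n$, so $f_n\to0$ in $L^q$ on bounded sets.

Write $e_n=\frac12(\varepsilon_n^2v_n^2+|\nabla u_n|^2)$ and $y_n=u_n-\langle u_n\rangle$. All integrands are extended by zero outside $\Omega_n$. Let $B_\rho$ be any ball of radius $\rho\le d/r_n$, let $t\in[-n,0]$, and let $J\subset[-n,0]$ be any unit interval. Then

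$$\int_{B_\rho}e_n(t)+\int_{B_\rho}|y_n(t)|^{p+1}+\int_J\int_{B_\rho}|v_n|^{p+1}\le C\rho^{N-m}. \tag{3.2}$$

The three bounds come respectively from the hypothesis, from Lemma 5, and from (2.4) integrated over a time interval of length $K_n^\nu$.

Taking $\rho=d/r_n$ gives $\int_J|\langle v_n\rangle|^{p+1}\le Cr_n^m$. Hence $\partial_ty_n$ is also bounded in $L^{p+1}$ on bounded sets. Finally, for a fixed ball $B_R$ centred at the origin,

$$\int_{B_R}e_n(0)\ge\frac1{16}. \tag{3.3}$$

In Case I we enlarge $R$ so that $\Omega_n\subset B_R$ for all $n$.

Steps 1–4 concern Case II and show that $v_n$ and $y_n$ tend to zero locally. Put $\mathcal O=(-\infty,0)\times\mathbb R^N$. Constants may depend on test functions, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

**Step 1: regularity in time.** For $0<h\le1$ write $D_h\psi(t)=\psi(t)-\psi(t-h)$. Suppressing the index $n$, set
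$$w=\frac{D_hu_n}h=\frac1h\int_0^hv_n(t-\tau)\,d\tau,\qquad Q_h=D_h[g_n(v_n)]\,D_hv_n\ge c_0|D_hv_n|^{p+1}.$$
Call $\kappa\ge0$ *admissible* if, for every compact $\mathcal K\subset\mathcal O$,

$$\limsup_{n\to\infty}\iint_{\mathcal K}Q_h\le C_{\mathcal K}h^\kappa\qquad(0<h\le1). \tag{3.4}$$

By (3.2), $\iint_{\mathcal K}Q_h$ is bounded uniformly in $h$ and large $n$, so $0$ is admissible. We claim that some $\kappa>1$ is admissible.

Let $S$ be smooth and nondecreasing, with $S(0)=0$ and $S'$ bounded. Define the Stieltjes integral $\Phi_n(\sigma)=\int_0^\sigma S\,dg_n$. We have the approximate chain rule

$$\big|D_h[g_n(v_n)]\,S(w)-D_h[\Phi_n(v_n)]\big|\le\|S'\|_\infty\widetilde Q_h, \tag{3.5}$$

where
$$\widetilde Q_h(t)=Q_h(t)+\frac1h\int_0^h\big(Q_\tau(t)+Q_{h-\tau}(t-\tau)\big)\,d\tau .$$

Indeed, the expression inside the absolute value equals $\int_{v_n(t-h)}^{v_n(t)}(S(w)-S(\sigma))\,dg_n(\sigma)$, and
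$$|S(w)-S(\sigma)|\le\frac{\|S'\|_\infty}h\int_0^h|v_n(t-\tau)-\sigma|\,d\tau.$$
Fix $\tau$, and let $\alpha$ and $\beta$ be the smallest and largest of $v_n(t)$, $v_n(t-\tau)$, $v_n(t-h)$. The integral of $|v_n(t-\tau)-\sigma|$ against $dg_n$ is at most $(\beta-\alpha)(g_n(\beta)-g_n(\alpha))$ in absolute value. This number is one of $Q_h(t)$, $Q_\tau(t)$, $Q_{h-\tau}(t-\tau)$, which proves (3.5).

By the reverse Fatou lemma, (3.4) implies the same estimate for $\widetilde Q_h$.

Now apply $h^{-1}D_h$ to (3.1) and test with $S(w)\phi$, where $0\le\phi\in C_c^\infty(\mathcal O)$. For fixed $h$, both $w$ and $w_t=D_hv_n/h$ are bounded in $L^{p+1}_{\rm loc}$. The terms containing $\varepsilon_n^2$ or $f_n$ are therefore $o(1)$. Using (3.5), we obtain

$$\iint\big(S'(w)|\nabla w|^2\phi+S(w)\nabla w\cdot\nabla\phi\big)\le\iint\Phi_n(v_n)\frac{\phi(t+h)-\phi(t)}h+\frac{\|S'\|_\infty}h\iint\widetilde Q_h\phi+o(1). \tag{3.6}$$

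Suppose that $\kappa\in[0,1]$ is admissible. Take $S(\sigma)=\sigma$, and let $\phi$ be the square of a cutoff function. Then $0\le\Phi_n(\sigma)\le\sigma g_n(\sigma)$, and $w$ is bounded in $L^2_{\rm loc}$ uniformly in $h$. Absorbing the cross term in (3.6) gives $\limsup_n\iint|\nabla w|^2\phi\le Ch^{\kappa-1}$. Hence, for every compact $\mathcal K\subset\mathcal O$,
$$\limsup_n\iint_{\mathcal K}|\nabla D_hu_n|^2\le C_{\mathcal K}h^{1+\kappa}.$$

The local energy identity for $D_hu_n$ reads
$$\iint Q_h\phi=\iint\Big(\tfrac12|\nabla D_hu_n|^2\phi_t-D_hv_n\,\nabla D_hu_n\cdot\nabla\phi\Big)+o(1).$$
By (3.4), $\limsup_n\|D_hv_n\|_{L^2(\mathcal K)}\le Ch^{\kappa/(p+1)}$. Therefore
$$\limsup_n\iint Q_h\phi\le C\big(h^{1+\kappa}+h^{\kappa'}\big),\qquad \kappa'=\frac{1+\kappa}2+\frac\kappa{p+1}\le1+\kappa .$$
Thus $\kappa'$ is admissible. Since $\kappa'-\kappa\ge1/(p+1)$ on $[0,1]$, finitely many iterations produce an admissible $\kappa>1$. Fix this $\kappa$.

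**Step 2: a Kato inequality in the limit.** Along a subsequence,
$$|v_n|\rightharpoonup P,\quad|y_n|\rightharpoonup X\quad\text{in }L^{p+1}_{\rm loc},\qquad|g_n(v_n)|\rightharpoonup W\quad\text{in }L^q_{\rm loc}.$$
From now on balls are centred at the origin. By (3.2) and Hölder's inequality, for all $\rho>0$ and all unit intervals $J\subset(-\infty,0)$,

$$\int_J\int_{B_\rho}(P+X)\le C\rho^{N-a},\qquad\int_J\int_{B_\rho}W\le C\rho^{N-2-a}. \tag{3.7}$$

Let $\phi\in C_c^\infty(\mathcal O)$ be radial in $x$. Let $\psi_n$ take values in the rescaled space $V$, with $\psi_n$ and $\nabla\psi_n$ bounded in $L^2_{\rm loc}(\mathcal O)$. Then

$$\iint\nabla\psi_n\cdot\nabla\phi=-\iint\psi_n\Delta\phi+o(1). \tag{3.8}$$

There is no boundary term in case (D), nor for large $n$ when $\operatorname{dist}(0,\partial\Omega_n)\to\infty$. In the remaining case $0\in\partial\Omega_n$, and in each fixed ball $\partial\Omega_n$ is a graph over its tangent plane with slope tending to zero. Since $\phi$ is radial, its normal derivative tends to zero uniformly. The trace constants stay bounded, so (3.8) follows.

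For $0<\mu<1$, choose $S$ as in Step 1 with $S(\sigma)=\operatorname{sgn}\sigma$ for $|\sigma|\ge\mu$. Put $\Sigma(\sigma)=\int_0^\sigma S$. Then
$$\big|\Sigma(\sigma)-|\sigma|\big|\le\mu,\qquad\big|\Phi_n(\sigma)-|g_n(\sigma)|\big|\le C_0(\lambda_n^{-p}+\mu^p).$$
Also, (3.4) gives $\limsup_n\|w-v_n\|_{L^1(\mathcal K)}\le Ch^{\kappa/(p+1)}$.

Drop the first term of (3.6), which is nonnegative. Apply (3.8) with $\psi_n=\Sigma(w)$ and let $n\to\infty$:
$$-\iint P\Delta\phi\le\iint W\,\frac{\phi(t+h)-\phi(t)}h+C\mu+Ch^{\kappa/(p+1)}+C_\mu h^{\kappa-1}.$$
Let $h\to0$ and then $\mu\to0$. For every nonnegative radial $\phi\in C_c^\infty(\mathcal O)$ we obtain

$$\iint\big(W\phi_t+P\Delta\phi\big)\ge0. \tag{3.9}$$

**Step 3: the Liouville argument.** Let $\zeta(x)=(1+|x|^2)^{-(N-2)/2}$. Since $N\ge3$, we have $\Delta\zeta<0$ everywhere.

In (3.9) take $\phi=\theta(t)\zeta(x)\chi(x/\rho)$, where $0\le\theta\in C_c^\infty(-\infty,0)$ and $\chi$ is a radial cutoff equal to $1$ on $B_1$ and supported in $B_2$. The terms of $\Delta\phi$ containing derivatives of $\chi$ are $O(\rho^{-N})$. By (3.7) they contribute $O(\rho^{-a})$. Letting $\rho\to\infty$ gives, in the sense of distributions,

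$$H'(t)\le-\int P(t)|\Delta\zeta|,\qquad H(t):=\int W(t)\zeta . \tag{3.10}$$

Summing (3.7) over dyadic shells gives, uniformly in $J$ and for $\rho\ge1$,

$$\int_JH\le C,\qquad\int_J\int_{|x|>\rho}W\zeta\le C\rho^{-a}. \tag{3.11}$$

Thus $H$ is nonnegative, nonincreasing and bounded on $(-\infty,0)$. By (3.10), $\iint_{\mathcal O}P|\Delta\zeta|<\infty$. With $J_j=(-j-1,-j)$, it follows that $\int_{J_j}\int_{B_\rho}P\to0$ as $j\to\infty$, for each $\rho$.

Hölder's inequality gives $\iint|v_n|^p\le(\iint|v_n|)^{1/p}(\iint|v_n|^{p+1})^{1-1/p}$. Hence, by (3.2),
$$\int_{J_j}\int_{B_\rho}W\le C_\rho\Big(\int_{J_j}\int_{B_\rho}P\Big)^{1/p}\longrightarrow0 .$$
Together with the tail bound in (3.11), this shows that $\int_{J_j}H\to0$. A nonnegative nonincreasing function with limit zero at $-\infty$ vanishes identically. So $W=0$, and then $P=0$ by (3.10).

We have proved that $v_n\to0$ and $g_n(v_n)\to0$ in $L^1_{\rm loc}(\mathcal O)$.

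**Step 4: the displacement vanishes.** Test (3.1) with $S(y_n)\phi$, where $S$ is the bounded function of Step 2 and $\phi\ge0$ is radial. The inertial, friction and forcing terms all tend to zero. Hence $\iint\nabla\Sigma(y_n)\cdot\nabla\phi\le o(1)$.

Apply (3.8), let $n\to\infty$, and then let $\mu\to0$. This gives $\iint X\Delta\phi\ge0$. The test functions of Step 3 now yield $\iint\theta X|\Delta\zeta|\le0$, so $X=0$.

The $L^{p+1}$ bounds in (3.2) hold up to $t=0$, and $p+1>2$. Therefore, in Case II,

$$v_n\to0\ \text{ and }\ y_n\to0\quad\text{in }L^2((-T,0)\times B_\rho)\quad\text{for all }T,\rho>0. \tag{3.12}$$

**Step 5: the contradiction.** We now treat both cases. Fix $0\le\phi\in C_c^\infty(\mathbb R^N)$ with $\phi=1$ on $B_R$, and fix $T\ge1$. In this step $C$ does not depend on $T$. We have

$$\int_{-T}^0\int(|v_n|+|y_n|)\,|\nabla u_n|\,|\nabla\phi|\to0. \tag{3.13}$$

In Case I this holds because $\nabla\phi=0$ on $\Omega_n$. In Case II it follows from (3.2) and (3.12).

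Put $E_n(t)=\int e_n(t)\phi$, so that $E_n\le C$. The local energy identity and (3.13) give, uniformly for $t\in[-T,0]$,
$$E_n(0)+\int_t^0\int g_n(v_n)v_n\phi=E_n(t)+o(1).$$
With (3.3), this implies

$$E_n(t)\ge\frac1{16}-o(1),\qquad\int_{-T}^0\int|v_n|^{p+1}\phi\le C+o(1). \tag{3.14}$$

Choose $\theta\in C_c^\infty(-T,0)$ with $0\le\theta\le1$ and $\int\theta\ge T/2$. Test (3.1) with $\theta\phi y_n$. By (3.13), Hölder's inequality, (3.14) and (3.2),
$$\iint|\nabla u_n|^2\theta\phi\le\int_{-T}^0\int|g_n(v_n)||y_n|\phi+o(1)\le CT^{1/(p+1)}+o(1).$$
Also $\varepsilon_n^2\iint v_n^2\theta\phi\to0$. Comparing with the lower bound in (3.14) gives $T/32\le CT^{1/(p+1)}$. This is false for large $T$. ∎

## 4. Proof of Theorem 1

We show that, for a force in $L^2$, the state stays close in energy to a set that is bounded in the Morrey norm.

**Proposition 8.** *Let $F\ge1$ and $B\ge0$. Let $u$ solve (1.1) on $\mathbb R$, and suppose that*

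* *$u=0$ and $f=0$ for $t<-1$;*
* *$|f|\le B$ on $(-1,0)\times\Omega$;*
* *$\|f\|_{\rm St}\le F$ on $[0,\infty)$.*

*For each $\delta\in(0,1]$ there are $C_\delta$, independent of $B$ and $F$, and $T_0=T_0(\delta,B,F)$ with the following property. For every $T\ge T_0$ there is a solution $\hat u$, for another force, such that*

$$\|U(T)-\hat U(T)\|\le\delta F,\qquad M_{\hat u}(T)\le C_\delta F. \tag{4.1}$$

*If $B=0$, one can take $T_0=0$.*

*Proof.* Choose $b$ with $1<b\nu<s/(s-2)$, and put $\gamma=b(1-2/s)>0$. Then
$$\gamma\nu<1<b\nu .$$
For a large constant $A\ge1$ and $t\le T$, set
$$z(t)=A+\frac{T-t}{F^\nu}.$$
Let $\hat f=f$ for $t<0$, and let $\hat f=f\,1_{\{|f|\le Fz^b\}}$ on $[0,T]$. Let $\hat u$ be the solution with force $\hat f$ that equals $u$ for $t\le0$.

*The truncation error.* On $[0,T]$ we have $\|f-\hat f\|_q^q\le(Fz^b)^{-\nu}\|f\|_2^2$. Use (2.3) and sum over unit intervals backwards from $T$:
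$$\|U(T)-\hat U(T)\|^2\le CF^{2-\nu}\sum_{j\ge0}(A+jF^{-\nu})^{-b\nu}\le CF^2A^{1-b\nu}.$$
This is at most $\delta^2F^2$ when $A$ is large in terms of $\delta$.

*The Morrey bound.* Interpolation between $L^2$ and $L^\infty$ gives, on $[0,T]$,

$$\|\hat f\|_s^q\le(Fz^\gamma)^q\big(\|f\|_2/F\big)^{2q/s}\le(Fz^\gamma)^q\big(1+\|f\|_2^2/F^2\big). \tag{4.2}$$

Let $L$ be as in Proposition 7. Put $C_1=(6L^2)^{1/q}\ge L$ and $k(t)=C_1Fz(t)^\gamma$. We claim that $M:=M_{\hat u}\le k$ on $(-\infty,T]$. At $t=T$ this gives (4.1) with $C_\delta=C_1A^\gamma$.

The function $M$ vanishes for $t\le-1$. Gronwall's lemma applied to (2.4), uniformly in $x$ and $r$, shows that $M$ is bounded on $[-1,T]$. It is lower semicontinuous, being a supremum of continuous functions. Integrating (2.4) and taking suprema also gives $\limsup_{t\downarrow t'}M(t)\le M(t')$.

Let $t_0$ be the supremum of those $t\le T$ for which $M\le k$ on $(-\infty,t]$. By lower semicontinuity, $M\le k$ on $(-\infty,t_0]$. Put $K=2k(t_0)\ge L$ and $I=[t_0-LK^\nu,t_0]$. On $I$,
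$$z\le z(t_0)+L(2C_1)^\nu z(t_0)^{\gamma\nu}\le2^{1/\gamma}z(t_0),$$
provided $A$ is large, because $\gamma\nu<1$. Hence $M\le k\le K$ on $I$.

By (4.2) and $|I|\ge1$,
$$\int_{I\cap[0,T]}\|\hat f\|_s^q\le3|I|\,(K/C_1)^q=\frac{K^2}{2L}.$$
If $I$ meets $[-1,0]$, there is an additional contribution of at most $CB^q$. In that case $K\ge k(0)$, and $k(0)\to\infty$ as $T\to\infty$. So the additional contribution is at most $K^2/(2L)$ for $T\ge T_0$. It is absent when $B=0$.

Proposition 7 now gives $M(t_0)\le k(t_0)/2$. If $t_0<T$, then $M\le k$ persists slightly beyond $t_0$, a contradiction. Thus $t_0=T$. ∎

*Proof of Theorem 1.* Take $F=1+\|f\|_{\rm St}$ and $\delta=1$. Proposition 8 with $B=0$ shows that the solution starting from rest satisfies $\|U(t)\|\le CF$ for all $t\ge0$. The first estimate follows from (2.2).

For the second estimate, let $\mathcal D=(1-\Delta)^{-1}L^\infty(\Omega)$, with the boundary condition under consideration. This space is dense in $V$ and in $L^2$. By the weak maximum principle, its elements and their Laplacians are bounded.

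Given data $u_0,u_1\in\mathcal D$, extend the solution to $t<0$ by $\chi(t)(u_0+tu_1)$. Here $\chi$ is smooth, vanishes for $t\le-1$, and equals $1$ near $0$. The extension solves (1.1) with a bounded force on $(-1,0)$. Proposition 8 gives $\limsup_{t\to\infty}\|U(t)\|\le CF$, with $C$ independent of the data. Density and (2.2) extend this bound to all data. ∎

## 5. Proof of Theorem 2

Fix $F\ge1+\|f\|_{\rm St}$.

**Claim.** Let $u^1,u^2$ solve (1.1) on $[0,\infty)$ with the same force $f$. Suppose that for each $\delta$ both have the approximation property (4.1) at all times $T\ge T_0(\delta)$. Then $\|U^1(t)-U^2(t)\|\to0$, at a rate depending only on $\Omega$, $g$, $F$, the function $T_0$ and a bound for the initial states.

*Proof.* By Theorem 1 the states are bounded. By (2.3), applied against the zero solution, both velocities are bounded in $L^{p+1}(J\times\Omega)$ uniformly over unit intervals $J$.

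For $y=u^1-u^2$, (2.3) gives $\int_0^\infty\|y_t\|_{p+1}^{p+1}\le C$. So for each integer $j\ge1$ there is an interval $J=[T,T+1]\subset[j,2j]$ with
$$\epsilon:=\|y_t\|_{L^{p+1}(J\times\Omega)}\le Cj^{-1/(p+1)}.$$
On $J$ we have $\|y(t)-y(T)\|_{p+1}\le\epsilon$. By (G2) and Hölder's inequality,
$$\|g(u^1_t)-g(u^2_t)\|_{L^q(J\times\Omega)}\le C\epsilon.$$

If $j\ge T_0(\delta)$, then (4.1) and Lemma 5 provide $\psi\in V$ with
$$\|\psi\|_{p+1}\le CC_\delta F,\qquad\|\nabla(y(T)-\psi)\|_2\le2\delta F.$$
Fix $0\le\theta\in C_c^\infty(0,1)$ with integral $1$. Test the equation for $y$ with $\theta(t-T)\,(y(t)-y(T)+\psi)$. This gives
$$\int_J\theta(t-T)\|\nabla y(t)\|_2^2\,dt\le C\delta+C'_\delta\,\epsilon .$$
The corresponding kinetic term is at most $C\epsilon^2$. Since $\|U^1-U^2\|$ is nonincreasing,
$$\|U^1(t)-U^2(t)\|^2\le C\delta+C''_\delta\, j^{-1/(p+1)}\qquad(t\ge2j).$$
As $\delta$ is arbitrary, the claim follows. ∎

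Let $u_\tau$ denote the solution starting from rest at time $\tau$. These solutions have states bounded by $CF$ and satisfy (4.1) at all times after $\tau$. The claim gives a function $\omega$, depending only on $\Omega$, $g$ and $F$, with $\omega(t)\to0$ and
$$\|U_\tau(t)-U_{\tau'}(t)\|\le\omega(t-\tau)\qquad(\tau'\le\tau\le t).$$
Hence $U^*=\lim_{\tau\to-\infty}U_\tau$ exists locally uniformly and is bounded. By (2.2) it is the state of a solution on $\mathbb R$. Moreover $\|U^*(t)-U_\tau(t)\|\le\omega(t-\tau)$.

The claim also applies to a solution with data in $\mathcal D\times\mathcal D$ and the solution starting from rest at time $0$. So all solutions with such data converge to $U^*$. By density and (2.2), every solution does.

The map $f\mapsto U_f^*$ commutes with time translations, which proves the statement on periodicity. If two forces $f,\tilde f$ have Stepanov norm at most $F-1$, compare with the solutions starting from rest at time $t-j$. This gives
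$$\sup_t\|U_f^*(t)-U^*_{\tilde f}(t)\|\le2\omega(j)+j\|f-\tilde f\|_{\rm St}\qquad(j\in\mathbb N).$$
Taking for $\tilde f$ the translates of $f$ proves the statement on almost periodicity. ∎

## 6. Proof of Theorem 3

Here $g(\sigma)=\sigma+\sigma_+^p$ and $(N-2)p>N+2$. The mechanism is a ratchet: the friction converts a weak focusing sawtooth wave into a large static load.

**Lemma 9.** *Let $\mathcal B$ be a ball and let $\delta,\Lambda>0$. There are functions $w,f,h,\psi$, compactly supported in $\mathcal B$ in the space variable, such that:*

1. *$w\in C(H_0^1)\cap C^1(L^2)$ is Lipschitz and $1$-periodic in time;*
2. *$f\in C(\mathbb R;L^2)$ is $1$-periodic and $\sup_t\|f(t)\|_2\le\delta$;*
3. *$w_{tt}-\Delta w+g(w_t)=f+h$, where $h(x)=\int_0^1g(w_t(t,x))\,dt$;*
4. *$0\le\psi\in C_c^\infty(\mathcal B)$, $\|\nabla\psi\|_2=1$ and $\int h\psi\ge\Lambda$.*

*Proof.* Take $\mathcal B=B_R(0)$ and write $\rho=|x|$. Put
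$$j=\frac{(N-1)(p-1)}2-1.$$
The supercritical condition is exactly $2j>p+1$.

*The amplitude.* For $\mu>0$ and $0<r<R/4$, set
$$b(\rho)=\mu\rho^{-\frac{N-1}2}\big(1+(r/\rho)^j\big)^{-\frac1{p-1}},\qquad\kappa=\frac{2j}{p-1}\,\mu^{1-p}r^j .$$
Differentiation gives
$$\mathcal Tb=\kappa b^p,\qquad\text{where }\ \mathcal T=2\partial_\rho+\frac{N-1}\rho .$$

Let $\beta=\chi b$, where $\chi$ is a smooth radial cutoff with values in $[0,1]$. We take $\chi=1$ on $[2\epsilon,R/2]$, where $2\epsilon<r$, and $\chi=0$ on $[0,\epsilon]$ and near $R$. We require $|\chi'|\le C/\epsilon$ on the inner transition region and $|\chi'|\le C/R$ on the outer one. Define
$$\mathcal R=-\mathcal T\beta+\kappa\beta^p+\beta=-2\chi'b+\kappa(\chi^p-\chi)b^p+\chi b .$$

Near $0$, both $b/\rho$ and $b^p$ are $O(\rho^{-p/(p-1)})$. They are square integrable because $2p/(p-1)<N$. So the inner cutoff error tends to zero in $L^2$ as $\epsilon\to0$. For the remaining terms use $b\le\mu\rho^{-(N-1)/2}$ and $\kappa\mu^p\le C_R\mu$. For $\epsilon$ small enough we obtain
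$$\|\mathcal R\|_2\le C_R\,\mu,$$
with $C_R$ independent of $r$ and $\mu$. Fix $\mu$ so that $C_R\mu\le\delta/2$.

*The wave.* Put $\vartheta=\kappa^{2/(p+1)}$, and take $r$ small enough that $\vartheta<1/2$. Let $\Psi$ be a continuous $1$-periodic function with
$$\Psi'=1\ \text{ on }(0,1-\vartheta),\qquad\Psi'=-\frac{1-\vartheta}\vartheta\ \text{ on }(1-\vartheta,1).$$
Then

$$(\Psi')_+^p=1-\vartheta+\vartheta\Psi',\qquad\vartheta\int_0^1(\Psi')^2=1-\vartheta. \tag{6.1}$$

Set $A=\vartheta^{1/2}\beta$. For $k\in\mathbb N$ define
$$w(t,x)=k^{-1}A(\rho)\,\Psi(k(t+\rho)).$$
With $\Psi$ and $\Psi'$ evaluated at $k(t+\rho)$, we have $w_t=A\Psi'$ and, in the sense of distributions,
$$w_{tt}-\Delta w=-(\mathcal TA)\Psi'-k^{-1}(\Delta A)\Psi.$$
By (6.1) and $\vartheta A^p=\vartheta^{1/2}\kappa\beta^p$, item 3 holds with
$$h=(1-\vartheta)A^p,\qquad f=\vartheta^{1/2}\mathcal R\,\Psi'-k^{-1}(\Delta A)\Psi .$$

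The continuity in time required in items 1 and 2 follows from the continuity of translations in $L^2$. The function $\mathcal R$ is continuous and supported in an annulus. Periodic averaging in $\rho$ and (6.1) therefore give $\|f(t)\|_2^2\to(1-\vartheta)\|\mathcal R\|_2^2$ as $k\to\infty$, uniformly in $t$. So item 2 holds for large $k$.

*The static load.* On $r\le\rho\le2r$,
$$h\ge\tfrac12\vartheta^{-1/2}\kappa b^p\ge c\,\mu\,\vartheta^{-1/2}r^{-(N+1)/2}.$$
Fix a smooth $\psi_0\ge0$ supported in $\{1<|x|<2\}$ with $\|\nabla\psi_0\|_2=1$. For $\psi=r^{1-N/2}\psi_0(x/r)$,
$$\int h\psi\ge c\,\mu\,(r/\vartheta)^{1/2}.$$
Since $\vartheta=C_\mu r^{2j/(p+1)}$ and $2j>p+1$, the right side tends to infinity as $r\to0$. Choosing $\mu$, $r$, $\epsilon$ and $k$ in this order proves the lemma. ∎

*Proof of Theorem 3.* For this $g$, solutions are the usual weak solutions of maximal monotone operator theory [Br, H2]. They are limits of strong solutions in the energy norm, locally uniformly in time.

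We use two inequalities, which hold for strong solutions and pass to the limit. Since $g'\ge1$, two solutions satisfy

$$\int_0^T\|u_t-\hat u_t\|_2^2\le\|U(0)-\hat U(0)\|^2+\int_0^T\|f-\hat f\|_2^2 . \tag{6.2}$$

For $0\le\psi\in C_c^\infty(\Omega)$, Fatou's lemma applied to $(u_t)_+^p$ gives

$$\int_0^T\!\!\int g(u_t)\psi\le\int_0^T\!\!\int(f\psi-\nabla u\cdot\nabla\psi)-\Big[\int u_t\psi\Big]_0^T . \tag{6.3}$$

Choose disjoint balls $\mathcal B_i\subset\Omega$, $i\ge1$, and $\delta\in(0,1]$. Apply Lemma 9 in $\mathcal B_i$ with parameters $2^{-i}\delta$ and $\Lambda=i$, obtaining $w_i,f_i,h_i,\psi_i$. Put $f=\sum_if_i$. This force is continuous and $1$-periodic, and $\sup_t\|f(t)\|_2\le\delta$.

Let $\Delta^{-1}$ be the inverse Dirichlet Laplacian. The $w_i$ have disjoint supports, so
$$u^{(n)}=\sum_{i\le n}(w_i+\Delta^{-1}h_i)$$
solves (1.1) with force $\sum_{i\le n}f_i$. It is a weak solution in the above sense: its velocity is bounded, so its time mollifications are strong solutions whose forces converge in $L^2_{\rm loc}(L^2)$.

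Let $u$ be any solution with force $f$. Apply (6.2) to $u$ and $u^{(n)}$, divide by $T$, let $T\to\infty$, and then let $n\to\infty$. For each $i$ we obtain
$$\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{\mathcal B_i}|u_t-\partial_tw_i|^2=0 .$$
The function $g$ is convex and $\partial_tw_i$ is bounded. Hence $g(u_t)\ge g(\partial_tw_i)-C_i|u_t-\partial_tw_i|$, and
$$\liminf_{T\to\infty}\frac1T\int_0^T\!\!\int g(u_t)\psi_i\ge\int h_i\psi_i\ge i .$$
If $U$ were bounded, (6.3) and Poincaré's inequality would give $i\le C+\sup_t\|U(t)\|$ for every $i$. This is impossible. ∎

## 7. Proof of Theorem 4

The system of [GM] for the shape $z\in\mathbb R^{n-1}$ and the velocities $v\in\mathbb R^n$ is
$$\dot z=Pv,\qquad\mathbb M\dot v+F(t,v)+P^\top\mathbb A_{\rm sh}z=\ell(t).$$
Here $(Pv)_i=v_{i+1}-v_i$. The matrices $\mathbb M$ and $\mathbb A_{\rm sh}$ are symmetric positive definite, and $\ell$ is bounded and periodic. The friction $F=(F_i(t,v_i))_i$ is a periodic Carathéodory function that vanishes at $v=0$. It is locally Lipschitz and strongly monotone in $v$, uniformly in $t$.

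By [GM, Theorem 4.1 and Corollary 4.2], one solution bounded on $[0,\infty)$ implies the conclusion of Theorem 4. We show that all solutions are bounded, by adapting the classical energy argument for (1.1); compare [H5, §3].

Put $E=\frac12(\mathbb Mv\cdot v+\mathbb A_{\rm sh}z\cdot z)$ and $D=F(t,v)\cdot v\ge c|v|^2$. Then
$$\dot E=\ell\cdot v-D\le C-D/2.$$
Each $F_iv_i$ is nonnegative. Treating $|v_i|\le1$ and $|v_i|>1$ separately gives $|F(t,v)|\le C+D$.

Suppose that $E(t)\ge E(t-1)$, and let $J=[t-1,t]$. Then $\int_JD\le C$, so $\int_J(|v|^2+|F|)\le C$. In particular, the oscillation of $z$ on $J$ is at most $C$.

Multiply the second equation by a translate $\theta\in C_c^\infty(J)$ of a fixed nonnegative bump of integral $1$, and integrate by parts. This gives $|P^\top\mathbb A_{\rm sh}\int\theta z|\le C$. Since $P^\top\mathbb A_{\rm sh}$ is injective, $|z|\le C$ on $J$. Hence $\int_JE\le C$, and $\dot E\le C$ gives $E(t)\le C$.

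Thus $E(t)\le\max\{E(t-1),C\}$ for all $t\ge1$, and every solution is bounded. ∎
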